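\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nerves of set systems with comatching number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata, Yang and Zhang derived colorful Helly theorems from a bound on the comatching number of a set system, and asked whether comatching number two forces the nerve to have bounded Leray number. We show that it does not. For all $d\geq1$ and $q\geq3$ we construct a family of at most $2^{2^{(qd)^{O(d)}}}$ sets whose nerve has nonzero homology in dimension $d$, although any $q$ of the sets form a totally balanced hypergraph. Thus excluding any finite number of long induced cycles from the incidence graph does not bound the Leray number, whereas excluding all of them makes it at most one. The construction uses finite groups defined by counting labelled trees in words modulo two.
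\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem says that a finite family of convex sets in $\R^d$ has a common point as soon as any $d+1$ of its members do. A large part of the theory that grew out of it rests on one topological fact. The \emph{nerve} $N(\sF)$ of a finite family $\sF$ is the simplicial complex formed by its intersecting subfamilies. A complex $K$ is \emph{$d$-Leray} if the reduced homology of each induced subcomplex vanishes in all dimensions $i\geq d$, and the least such $d$ is the \emph{Leray number} $L(K)$. We take coefficients in an arbitrary fixed field. Wegner \cite{Wegner} proved that nerves of convex sets in $\R^d$ are $d$-collapsible, which implies that they are $d$-Leray. The Leray property alone yields the fractional Helly and $(p,q)$-theorems \cite{AKMM}. By a theorem of Kalai and Meshulam \cite{KM}, it also yields the colorful Helly theorem of Lov\'asz \cite{Barany}.

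A second source of Helly-type theorems is purely combinatorial. A \emph{comatching} of size $t$ in a set system $(X,\sF)$ consists of points $x_1,\ldots,x_t\in X$ and sets $F_1,\ldots,F_t\in\sF$ with
\[
x_i\in F_j\quad\Longleftrightarrow\quad i\neq j.
\]
In other words, it is an induced matching in the bipartite complement of the incidence graph. The largest possible $t$ is the \emph{comatching number} $\tau(X,\sF)$. The Helly theorems for hypersurfaces of bounded degree \cite{DF} and for Hamming balls \cite{AJS} are proved by bounding this parameter, and Cho, Holmsen, Jung and Liu \cite{CHJL} have identified it with several other invariants of convexity spaces. Pohoata, Yang and Zhang \cite{PYZ} proved that $\eta\leq\tau+1$. Here the \emph{colorful Helly number} $\eta$ is the least integer such that any $\eta$ finite subfamilies, each without a common point, have a transversal without a common point.

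Is the combinatorial mechanism a special case of the topological one? For hypersurfaces and for axis-parallel boxes both are available. Pohoata, Yang and Zhang found a cover of the torus with comatching number $2$ whose nerve is not $2$-Leray, and they closed their paper by asking whether there is an absolute constant $d$ such that $\tau\leq2$ always implies that the nerve is $d$-Leray. Our first result answers this question in the negative. Logarithms are to base two.

\begin{theorem}\label{main}
There is a constant $c>0$ such that for every large $n$ there is a family $\sF$ of at most $n$ sets, with comatching number $2$ and colorful Helly number $2$, for which
\[
L(N(\sF))\geq c\,\frac{\log\log\log n}{\log\log\log\log n}.
\]
\end{theorem}

In particular, there is no $d$ for which all nerves of families with $\tau=2$ are $d$-collapsible, or representable by convex sets in $\R^d$. The value $2$ is the smallest possible, since a family with $\tau\leq 1$ is a chain.

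One might hope to rescue the implication by forbidding more. A comatching of size three is an induced $6$-cycle in the incidence graph. A set system is \emph{totally balanced} if its incidence graph has no induced cycle of length at least six; see \cite{AF}. The nerve of such a family is the clique complex of a chordal graph, and is therefore $1$-Leray. Our main result shows that nothing is left of this conclusion when the hypothesis is imposed only on subfamilies of bounded size.

\begin{theorem}\label{local}
Let $d\geq1$ and $q\geq3$, and put $m=d+1$. There is a set system $(X,\sF)$ with
\[
|X|=|\sF|\leq 2^{(8m)^{(2qm)^d}}
\]
such that every subfamily of at most $q$ sets is totally balanced, and $\tH_d(N(\sF))\neq0$ over every field.
\end{theorem}

Taking $q$ large gives the following.

\begin{corollary}\label{forbidden}
Let $B_1,\ldots,B_s$ be finite bipartite graphs, each containing an induced cycle of length at least six. The set systems whose incidence graphs have no induced copy of any $B_i$ have nerves of unbounded Leray number.
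\end{corollary}

The closest earlier constructions come from geometric group theory. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03,JS06} found flag pseudomanifolds of every dimension without short induced cycles. These have colorful Helly number two, but a $d$-dimensional pseudomanifold always has a comatching of size $d+1$, formed by the vertices of a facet and its $d+1$ neighbors. Osajda \cite{Osajda} gave a different construction, based on thickened cube complexes, and Constantinescu, Kahle and Varbaro \cite{CKV} made it quantitative. In Section 2 we observe that a simple form of the cubical construction preserves the comatching number. This already gives a qualitative answer to the question of \cite{PYZ}. As in \cite{CKV}, however, the resulting size bound is a tower whose height grows with $d$.

To prove Theorem \ref{local} we take another route, in two steps. We first build a finite group whose cosets intersect without short induced cycles. Groups of this kind were obtained by iterated constructions in \cite{JS06} and by Otto \cite{Otto}; we define ours in one step, with an explicit bound on its order. We then orient the intersection graph of the cosets and pass to the transitive closure. This destroys the comatchings and keeps the top homology. Both steps are carried out in Section 3, where we also give applications to edge ideals and to lattices.

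Very large families cannot be avoided here. For complexes without induced $4$-cycles, a logarithmic bound on the Leray number in the flag case is due to Dao, Huneke and Schweig \cite{DHS}, and a doubly logarithmic bound was proved in \cite{CKV} for those that are also Cohen--Macaulay. To put Theorem \ref{main} in scale, we include in Section 4 a short proof of a bound of this type for comatchings.

\begin{proposition}\label{upper}
There is a constant $C$ such that every family $\sF$ of $n\geq4$ sets with comatching number at most $\tau$, where $\tau\geq1$, satisfies $L(N(\sF))\leq C\tau^2\log\log n$.
\end{proposition}

So the least number of sets with comatching number two and homology in dimension $d$ lies between $2^{2^{\Omega(d)}}$ and $2^{2^{2^{O(d\log d)}}}$. We have not been able to close this gap.

\bigskip

\section{Warm up: a tower of cubes}

Let $K$ be a finite simplicial complex with vertex set $V$, and let $\tau(K)$ be the comatching number of its family of facets. For $v\in V$, let $A_v$ be the set of facets containing $v$. If the sets $A_v$ are distinct, they form a family with nerve $K$. Its comatching number is $\tau(K)$, because the definition of a comatching is symmetric in points and sets.

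The next operation is Danzer's power complex \cite{Danzer}, which is also a finite quotient of a Davis complex \cite{Davis}, with each cube replaced by a simplex as in \cite{Osajda}.

\begin{definition}
For a facet $F$ of $K$, an \emph{$F$-cube} is a subset of $\{0,1\}^V$ obtained by fixing the coordinates outside $F$. Let $K^+$ be the complex on $\{0,1\}^V$ whose facets are the $F$-cubes, for all facets $F$ of $K$.
\end{definition}

\begin{proposition}\label{cubes}
We have $\tau(K^+)\leq\max(2,\tau(K))$. If $\tH_i(K)\neq0$ for some $i\geq0$, then $\tH_{i+1}(K^+)\neq0$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_t$ and $C_1,\ldots,C_t$ be a comatching in $K^+$, where $t\geq3$ and $C_i$ is an $F_i$-cube. Since $C_i$ contains all these points except $x_i$, there is a coordinate $v_i\notin F_i$ in which $x_i$ differs from all the others. Given $j\neq i$, choose $l\notin\{i,j\}$. The points $x_i,x_l\in C_j$ differ in the coordinate $v_i$, so $v_i\in F_j$. Thus the $v_i$ and $F_i$ form a comatching in $K$.

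Let $Z\subset[0,1]^V$ be the union of the convex hulls of the facets of $K^+$. By the nerve theorem \cite{Bjorner}, $Z$ is homotopy equivalent to $K^+$. The cellular chain complex of $[0,1]$ has the basis $[0]$, $e=[1]-[0]$, $I$, with $\partial I=e$. Hence that of $Z$ has a basis consisting of the tensor products of these symbols, indexed by $V$, in which the positions of $I$ form a face of $K$. It splits as a direct sum according to the set of positions of $[0]$. The summand in which $[0]$ does not occur is the augmented chain complex of $K$, shifted up by one.
\end{proof}

Let $K_0$ consist of two isolated vertices, and put $K_{d+1}=K_d^+$. Then $K_1$ is a $4$-cycle and $K_2$ is the torus example of \cite{PYZ}. By Proposition \ref{cubes}, $\tau(K_d)\leq2$ and $\tH_d(K_d)\neq0$ for every $d$. In particular, no vertex of $K_d$ lies in all facets, so any two vertices of $K_{d+1}$ are separated by a facet, and the sets $A_v$ are distinct. This gives unbounded Leray number, with families of size $2,4,16,2^{16},2^{2^{16}},\ldots$.

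\bigskip

\section{Proof of Theorem \ref{main} and Theorem \ref{local}}

Let $G$ be a group generated by involutions $s_1,\ldots,s_m$, and let $G_i$ be the subgroup generated by all $s_j$ with $j\neq i$. The \emph{coset graph} $\Gamma$ has one vertex of \emph{type} $i$ for each left coset $gG_i$, and two vertices are adjacent when the cosets intersect. Adjacent vertices have different types. The first step of the proof is the following.

\begin{proposition}\label{group}
For all $m\geq2$ and $k\geq4$ there is a finite group $G$, generated by involutions $s_1,\ldots,s_m$, such that
\begin{enumerate}
\item[(i)] there is a homomorphism $\sgn\colon G\to\{\pm1\}$ sending every $s_i$ to $-1$;
\item[(ii)] $G_1\cap\cdots\cap G_m=\{1\}$;
\item[(iii)] $\Gamma$ has at most $2^{(8m)^{k^{m-1}}}$ vertices;
\item[(iv)] $\Gamma$ has no induced cycle of length $\ell$ with $4\leq\ell\leq k$.
\end{enumerate}
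\end{proposition}

Defining a finite group by counting subwords modulo a prime is a classical idea \cite{Eilenberg}. We count trees instead of subwords, and formula \eqref{concat} below is of the same kind as the coproduct on rooted trees in \cite{CK}. Retractions onto the subgroups $G_i$ also play a central part in \cite{JS06}.

\subsection{Counting trees in words}

A \emph{pattern} is a finite forest $Q$ whose edges are oriented and whose vertices carry labels from $[m]$, with adjacent vertices labelled differently. For a word $w$ over $[m]$, let $w(Q)\in\F_2$ be the parity of the number of maps $f$ from $V(Q)$ to the positions of $w$ such that the letter in position $f(v)$ is the label of $v$, and $f(u)<f(v)$ for every arrow $u\to v$. The maps need not be injective.

Clearly $w(Q)$ is the product of the values of $w$ on the components of $Q$, the empty pattern having value $1$. Sorting the maps by the factor in which each vertex lands, we obtain for a concatenation of words
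\begin{equation}\label{concat}
(w_1\cdots w_\ell)(Q)=\sum_{\pi}\ \prod_{t=1}^{\ell}w_t\bigl(Q[\pi^{-1}(t)]\bigr),
\end{equation}
where $\pi$ ranges over the maps $V(Q)\to[\ell]$ with $\pi(u)\leq\pi(v)$ for every arrow $u\to v$. The two ends of an arrow $e$ always occupy different positions. So if $Q^e$ is obtained by reversing $e$, and $Q-e$ by deleting it, then
\begin{equation}\label{reverse}
w(Q)+w(Q^e)=w(Q-e).
\end{equation}

\begin{definition}
An \emph{admissible tree} is a nonempty connected pattern in which, for every $s\geq1$, each subtree using exactly $s$ labels has at most $k^{s-1}$ vertices.
\end{definition}

Admissibility is inherited by subtrees and does not depend on the orientation. Call two words equivalent if they take the same value on every admissible tree. By \eqref{concat}, this equivalence is compatible with concatenation, so the classes form a monoid $G$, generated by the classes $s_i$ of the letters. The word $ii$ vanishes on every admissible tree, as does the empty word. Hence $s_i^2=1$, and $G$ is a group. For $g\in G$, the value $g(Q)$ is defined whenever all components of $Q$ are admissible, and $g=1$ if and only if $g$ vanishes on all admissible trees.

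Deleting all letters $a$ from a word changes its value to $0$ on trees that use the label $a$, and leaves the other values unchanged. It therefore induces a homomorphism $\rho_a\colon G\to G_a$ which is the identity on $G_a$. These homomorphisms commute with each other. Note that
\begin{equation}\label{vanish}
g(Q)=0\quad\text{if $g\in G_a$ and $Q$ uses the label $a$.}
\end{equation}

An \emph{$(a,b)$-tree} is an admissible tree containing a directed path from a vertex labelled $a$ to a vertex labelled $b$. If $a=b$, the path may be a single vertex. Such trees detect when two cosets are disjoint.

\begin{lemma}\label{detect}
If $g\notin G_aG_b$, then $g(Q)=1$ for some $(a,b)$-tree $Q$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of elements of $G$ that vanish on all $(a,b)$-trees. We must show that $Z\subset G_aG_b$.

We first check that $G_aZ\subset Z$. Let $h\in G_a$ and $g\in Z$, let $Q$ be an $(a,b)$-tree, and expand $(hg)(Q)$ by \eqref{concat}. In a nonzero term, \eqref{vanish} forces the first vertex of the path, and hence the whole path, to be assigned to $g$. One component of the forest assigned to $g$ is then an $(a,b)$-tree, so the term vanishes after all. Using the last vertex of the path, we see in the same way that $ZG_b\subset Z$.

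Now let $g\in Z$, and put
\[
g'=\rho_a(g)^{-1}g,\qquad g''=g'\rho_b(g')^{-1}.
\]
Then $g''\in Z$ and $\rho_b(g'')=1$. Since $\rho_a(g')=1$ and the retractions commute, also $\rho_a(g'')=1$. Suppose that $g''\neq1$, and let $Q$ be a smallest admissible tree with $g''(Q)=1$. As both retractions kill $g''$, the tree $Q$ uses the labels $a$ and $b$. By minimality, $g''(Q-e)=0$ for each edge $e$, and the same holds for every reorientation of $Q$. So by \eqref{reverse}, $g''$ takes the value $1$ on every reorientation of $Q$. One of these is an $(a,b)$-tree, contradicting $g''\in Z$. Therefore $g''=1$ and $g=\rho_a(g)\rho_b(g')\in G_aG_b$.
\end{proof}

\subsection{Proof of Proposition \ref{group}}

The parity of the length of a word is the sum of its values on the one-vertex trees, which gives (i). Property (ii) follows from \eqref{vanish}. An admissible tree has at most $M=k^{m-1}$ vertices. Up to isomorphism there are at most $4^{j-1}$ trees on $j$ vertices, each with at most $2^{j-1}$ orientations and $m^j$ labellings. So there are at most $\frac14(8m)^M$ admissible trees, and $|V(\Gamma)|\leq m|G|\leq2^{(8m)^M}$. This is (iii).

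To prove (iv), suppose that $v_1,\ldots,v_\ell$ is an induced cycle in $\Gamma$ with $4\leq\ell\leq k$, and let $i_t$ be the type of $v_t$. With indices modulo $\ell$, choose $c_t\in v_t\cap v_{t+1}$ and put $g_t=c_{t-1}^{-1}c_t$. Then
\[
g_t\in G_{i_t}\qquad\text{and}\qquad g_1g_2\cdots g_\ell=1.
\]
The cosets $v_{t-1}=c_{t-1}G_{i_{t-1}}$ and $v_{t+1}=c_tG_{i_{t+1}}$ are disjoint, so $g_t\notin G_{i_{t-1}}G_{i_{t+1}}$. By Lemma \ref{detect}, there is an $(i_{t-1},i_{t+1})$-tree $Q_t$ with $g_t(Q_t)=1$. Choose one with as few vertices as possible, and fix in it a directed path from a vertex $a_t$ labelled $i_{t-1}$ to a vertex $b_t$ labelled $i_{t+1}$. By \eqref{vanish}, the tree $Q_t$ does not use the label $i_t$.

Let $Q$ be the tree obtained from the disjoint union of $Q_1,\ldots,Q_\ell$ by adding the arrows $b_t\to a_{t+1}$ for $1\leq t<\ell$. Each new arrow joins the distinct labels $i_{t+1}$ and $i_t$, so $Q$ is a pattern. The point of the construction is that the neighbors of $Q_t$ in $Q$, namely $b_{t-1}$ if $t>1$ and $a_{t+1}$ if $t<\ell$, carry the label $i_t$ that is missing from $Q_t$.

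\smallskip
\textit{Claim 1.} The tree $Q$ is admissible.

\smallskip
Let $Q'$ be a subtree of $Q$ using $s$ labels. If $Q'$ lies in a single $Q_t$, there is nothing to prove. Otherwise, whenever $Q'$ meets $Q_t$ it also contains a neighbor of $Q_t$, and so uses the label $i_t$. The subtree $Q'\cap Q_t$ therefore uses at most $s-1$ labels, and has at most $k^{s-2}$ vertices. Summing over $t$, we find that $Q'$ has at most $\ell k^{s-2}\leq k^{s-1}$ vertices.

\smallskip
\textit{Claim 2.} We have $(g_1\cdots g_\ell)(Q)=1$.

\smallskip
Consider a map $\pi$ giving a nonzero term in \eqref{concat}. By \eqref{vanish}, no vertex labelled $i_t$ is sent to $t$. In particular $\pi(a_{t+1})\neq t$ for $t<\ell$, and $\pi(b_{t-1})\neq t$ for $t>1$. Moreover,
\[
1\leq\pi(a_1)\leq\pi(b_1)\leq\pi(a_2)\leq\cdots\leq\pi(a_\ell)\leq\pi(b_\ell)\leq\ell.
\]
Induction from the left gives $\pi(a_t)\geq t$, and induction from the right gives $\pi(b_t)\leq t$. So $\pi$ equals $t$ on the path from $a_t$ to $b_t$. The component of $Q[\pi^{-1}(t)]$ containing this path contains no neighbor of $Q_t$, so it is a subtree of $Q_t$. It is an $(i_{t-1},i_{t+1})$-tree on which $g_t$ takes the value $1$, and by minimality it is all of $Q_t$. Thus only one map $\pi$ can contribute, and its contribution is $\prod_t g_t(Q_t)=1$.

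\smallskip
The two claims contradict $g_1\cdots g_\ell=1$. This proves (iv). \qed

\subsection{Passing to the transitive closure}

Suppose that the vertices of a graph have integer types, with adjacent vertices of different types. Write $x\leq y$ if there is a path from $x$ to $y$, possibly of length zero, along which the types increase. This is a partial order. For $r\geq3$, an \emph{$r$-crown} is a list of elements $x_i,y_i$, indexed by $i\in\mathbb{Z}/r\mathbb{Z}$, such that
\[
x_i\leq y_j\quad\Longleftrightarrow\quad j\in\{i,i+1\}.
\]
Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four. By Dirac's theorem \cite{Dirac}, a nonempty finite chordal graph has a vertex whose neighbors form a clique.

\begin{lemma}\label{chordal}
The order associated with a finite chordal graph $H$ has the following properties.
\begin{enumerate}
\item[(a)] If $x_i\leq y_j$ for all $i,j\in\{1,2\}$, then there is a $z$ with $x_i\leq z\leq y_j$ for all $i,j\in\{1,2\}$.
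\item[(b)] There is no $r$-crown for any $r\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Take a list of elements $x_i,y_j$ as in (a), or one forming a crown. Let $v$ be a vertex whose neighbors form a clique. An increasing path that passes through $v$ can skip it, so the order of $H-v$ is the restriction of the order of $H$. If $v$ does not occur in the list, we are done by induction.

Suppose that $v=x_i=y_j$ for some $i,j$. In (a) we may take $z=v$. In (b), both $x_{j-1}$ and $x_j$ would lie below both $y_i$ and $y_{i+1}$. This gives $\{j-1,j\}=\{i,i+1\}=\{j,j+1\}$, which is impossible for $r\geq3$.

By symmetry, we may now assume that $v$ occurs only among the $x_i$. Then $v$ has a neighbor of larger type; let $u$ be such a neighbor of least type. Every other neighbor of larger type is adjacent to $u$, and so lies above $u$. Hence for $y\neq v$ we have $v\leq y$ if and only if $u\leq y$. Replacing each occurrence of $v$ by $u$ gives a list of the same kind in $H-v$. In (b) this contradicts the induction hypothesis. In (a) it provides an element $z$, which works for the original list since $v\leq u$.
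\end{proof}

\subsection{Proof of Theorem \ref{local}}

Apply Proposition \ref{group} with $m=d+1$ and $k=2qm$. Let $X$ be the vertex set of $\Gamma$, ordered as above, and put
\[
U_x=\{y\in X: x\leq y\},\qquad \sF=\{U_x: x\in X\}.
\]
The sets $U_x$ are distinct, and (iii) gives the required bound on $|X|=|\sF|$.

Suppose that some subfamily of at most $q$ sets is not totally balanced. An induced cycle of length $2r\geq 6$ in its incidence graph is an $r$-crown in $X$ with $r\leq q$. Choose an increasing path for each of the $2r$ relations of the crown. Each path has at most $m$ vertices, so their union induces a subgraph $H$ of $\Gamma$ with at most $k$ vertices. By (iv), $H$ is chordal. The $2r$ relations hold in the order of $H$, and every relation of that order holds in $X$. So we have a crown in $H$, contrary to Lemma \ref{chordal}(b).

The same argument, with four paths, shows that property (a) holds in $X$. Consequently two elements of $X$ cannot have two different minimal upper bounds. In other words, every nonempty intersection of two members of $\sF$, and hence of any positive number of them, is again a member of $\sF$.

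Let $\Delta$ be the order complex of $X$, whose faces are the chains. It is covered by the induced subcomplexes $\Delta[U_x]$. Every nonempty intersection of these has the form $\Delta[U_z]$, and is a cone with apex $z$. By the nerve theorem \cite{Bjorner}, $N(\sF)$ is homotopy equivalent to $\Delta$.

Types increase strictly along a chain, so $\dim\Delta\leq m-1=d$. Each $g\in G$ gives a $d$-simplex $\sigma_g=(gG_1,\ldots,gG_m)$ of $\Delta$, and by (ii) these simplices are distinct. The simplices $\sigma_g$ and $\sigma_{gs_i}$ have the same face opposite to the vertex of type $i$, and $\sgn(gs_i)=-\sgn(g)$. Therefore
\[
\sum_{g\in G}\sgn(g)\,\sigma_g
\]
is a nonzero $d$-cycle over every field. As $\Delta$ has no $(d+1)$-simplices, we conclude that $\tH_d(N(\sF))\cong\tH_d(\Delta)\neq0$. \qed

\subsection{Proof of Theorem \ref{main}}

Take $q=4$ in Theorem \ref{local}, and let $d$ be the largest integer for which the size bound is at most $n$. The threefold logarithm of that bound is $O(d\log d)$, so $d$ has the required order of magnitude, and $L(N(\sF))\geq d+1$.

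The incidence graph has no induced $6$-cycle, so $\tau\leq2$. A minimal subfamily with empty intersection gives a comatching of the same size, and the members of $\sF$ are nonempty. So every subfamily with empty intersection contains two disjoint sets. Given two such subfamilies, choose disjoint sets $A,B$ in the first and disjoint sets $C,D$ in the second. If $A\cap C$, $C\cap B$, $B\cap D$ and $D\cap A$ were all nonempty, one point from each would complete an induced $8$-cycle in the incidence graph. Hence $\eta\leq2$. Since $N(\sF)$ is not a simplex, $\sF$ does contain two disjoint nonempty sets, and so $\tau=\eta=2$. \qed

\subsection{Applications}

We record two translations of Theorem \ref{local}.

\medskip
\noindent\textbf{Edge ideals of bipartite graphs.} Let $\Ind(H)$ be the complex of independent sets of a graph $H$. By Hochster's formula, $L(\Ind(H))$ is the Castelnuovo--Mumford regularity of the quotient by the edge ideal of $H$. It is at least the induced matching number of $H$. B\i y\i ko\u{g}lu and Civan \cite{BC} deduced from \cite{JS03} that for general graphs no function of the induced matching number is an upper bound. Among bipartite graphs, on the other hand, induced matching number one forces regularity one.

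Let $H$ be the bipartite complement of the incidence graph of a finite set system $(X,\sF)$, with $X$ and $\sF$ nonempty. Then $\Ind(H)$ is the union of the simplex on $\sF$ and the closed stars of the vertices of $X$. The union of the stars is contractible by the nerve theorem, and it meets the simplex in $N(\sF)$. This gives the well-known equivalence with the suspension,
\begin{equation}\label{susp}
\Ind(H)\simeq\Sigma N(\sF).
\end{equation}
Thus for every $d$ there is a \emph{bipartite} graph with induced matching number two and regularity at least $d+2$, on $2^{2^{2^{O(d\log d)}}}$ vertices.

\medskip
\noindent\textbf{Lattices of breadth two.} Adding a least and a greatest element to the poset $X$ gives a finite lattice. If the join of three elements were not the join of two of them, these elements and their pairwise joins would form a $3$-crown in $X$. So the lattice has breadth two. Kelly and Rival \cite{KR} proved that a finite lattice with no crowns at all can be dismantled by removing doubly irreducible elements. In contrast, ours has no $r$-crown for $r\leq q$, and its proper part has homology in dimension $d$.

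\bigskip

\section{An upper bound}

We now prove Proposition \ref{upper}. The argument combines the usual induction on links and deletions \cite{DHS,CKV} with the principle, familiar from spanning trees of low crossing number \cite{CW}, that in a set system of bounded dual VC-dimension some two points are separated by few sets.

For a graph $H$, let $\lambda(H)$ be the largest $j$ with $\tH_{j-1}(\Ind(H))\neq0$, or $-\infty$ if there is none. Write $L(H)=L(\Ind(H))$; this is the maximum of $\lambda$ over the induced subgraphs of $H$. Let $H_v$ be obtained from $H$ by deleting $v$ and its neighbors. The Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
\lambda(H)\leq\max\bigl(\lambda(H-v),\,\lambda(H_v)+1\bigr).
\end{equation}
Call $H$ \emph{critical} if $\lambda(H)\geq1$ and all proper induced subgraphs have smaller $\lambda$. A graph with $L\geq1$ has a critical induced subgraph with the same $L$. In a critical graph, \eqref{MV} gives $\lambda(H_v)\geq L(H)-1$ for every $v$.

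Let $\mu(H)$ be the number of maximal independent sets of $H$. It does not increase when we pass to an induced subgraph, and $\mu(H_v)$ counts the maximal independent sets of $H$ containing $v$. A critical graph has an edge, and one of its ends $v$ has $\mu(H_v)\leq\mu(H)/2$. By induction, every graph satisfies
\begin{equation}\label{logbound}
L(H)\leq\log\mu(H).
\end{equation}

Suppose now that $H$ is bipartite with induced matching number at most $\tau$, and let $A$ be one of its sides. A maximal independent set $I$ is determined by the neighborhood of $I\cap A$. A minimal subset of $I\cap A$ with the same neighborhood has at most $\tau$ elements, since together with private neighbors they form an induced matching. Therefore
\begin{equation}\label{count}
\mu(H)\leq(|A|+1)^\tau.
\end{equation}

\begin{lemma}\label{step}
There is a constant $C_0$ with the following property. If $H$ is a critical bipartite graph with induced matching number at most $\tau$, and $\mu=\mu(H)\geq2^{C_0\tau^2}$, then $H$ has an induced subgraph $H'$ with
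\[
L(H')\geq L(H)-2\qquad\text{and}\qquad\mu(H')\leq\mu^{1-1/(8\tau^2)}.
\]
\end{lemma}

\begin{proof}
Suppose that vertices $v_1,\ldots,v_s$ and maximal independent sets $I_1,\ldots,I_s$ form a comatching. Each $v_i$ has a neighbor $u_i\in I_i$, which is adjacent to no other $v_j$. The edges $u_iv_i$ with $v_i$ on a fixed side form an induced matching, so $s\leq2\tau$. In particular, the vertices do not realize all membership patterns in any $2\tau+1$ maximal independent sets. By the Sauer--Shelah lemma, any $t\geq2\tau$ maximal independent sets divide the vertices into at most $(et/2\tau)^{2\tau}$ classes.

Let $H$ have $r\geq2$ vertices, and put $x=r^{1/(2\tau)}$. By \eqref{count}, $\mu\leq r^{2\tau}=x^{4\tau^2}$, so $x$ is as large as we wish if $C_0$ is large. Put $t=\lfloor\tau x/2\rfloor$. Then $t\geq\max(2\tau,\tau x/3)$ and $(et/2\tau)^{2\tau}<r$, so any $t$ maximal independent sets leave some pair of vertices unseparated. Let $v\neq w$ be a pair separated by the smallest fraction $\delta$ of the maximal independent sets. Choosing $t$ sets independently at random, the union bound gives $r^2e^{-\delta t}\geq1$. Hence
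\[
\delta\leq\frac{12\ln x}{x}\leq x^{-1/2}\leq\mu^{-1/(8\tau^2)}.
\]

If $v$ and $w$ are adjacent, take $H'=H_v$. Otherwise, delete the neighbors of $w$ from $H_v$ one at a time. We start with $\lambda(H_v)\geq L(H)-1$. At the end $w$ is isolated, so the independence complex is a cone and $\lambda=-\infty$. By \eqref{MV}, some neighbor $u$ of $w$ in $H_v$ satisfies $L((H_v)_u)\geq L(H)-2$, and we take $H'=(H_v)_u$. In both cases the maximal independent sets of $H'$ correspond to distinct maximal independent sets of $H$ that contain $v$ and not $w$. So $\mu(H')\leq\delta\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We may assume that $X$ is nonempty, and that it is finite, by keeping one point for each membership pattern. Let $H$ be the bipartite complement of the incidence graph. Applying \eqref{susp} to subfamilies gives $L(N(\sF))\leq L(H)$, and \eqref{count} gives $\log\mu(H)\leq\tau\log(n+1)$. Alternately pass to a critical subgraph and apply Lemma \ref{step}. After $O(\tau^2\log\log n)$ rounds, each lowering $L$ by at most two, we reach a graph with $L=0$ or with $\log\mu<C_0\tau^2$. The result now follows from \eqref{logbound}.
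\end{proof}

The main problem left open is the true rate of growth.

\begin{question}
Is there, for every $d$, a family of $2^{2^{O(d)}}$ sets with comatching number two whose nerve has nonzero homology in dimension $d$?
\end{question}

\end{document}
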